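# A short proof of the pathwise construction of tree-valued Fleming–Viot processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gufler proved that, in the dust-free Ξ-lookdown model, the uniform measures on the first $n$ levels converge almost surely, locally uniformly in time, in the Prohorov metric of the lookdown space. He also identified the jumps of the limit. We give a short, self-contained proof for every dust-free $\Xi$ and every initial metric measure space. The first $n$ levels pass through only polynomially many states in bounded time, while at a fixed time a deviation of their empirical frequencies is superpolynomially unlikely. A union bound therefore replaces the oscillation estimates of earlier proofs. The same lemmas give Gufler's two companion theorems, on coming down from infinity and on dust.

## 1. Introduction

**Previous results.** The tree-valued Fleming–Viot process was introduced by Greven, Pfaffelhuber and Winter [7]. Gufler [8] constructed it pathwise, with general simultaneous multiple reproduction, from the lookdown model of Donnelly and Kurtz [6]. His main theorem is [8, Theorem 3.1], stated below as Theorem A. The construction is surveyed in [9] and used in [4].

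I know of no shorter proof than the original, which is given in Sections 5–10 of [8] and has four parts:

1. Exchangeability under permutations that fix the lowest levels is established at several kinds of stopping times, using the Rogers–Pitman theorem.
2. Frequencies are shown to converge uniformly, using four families of stopping times and a fourth-moment bound on the number of births between them. This adapts [6, Lemmas 3.4 and 3.5] and [3, Lemma 3.2].
3. The flow of partitions is shown to have proper frequencies at all times, by a further argument with limits of stopping times. See also Labbé [10].
4. The measures are constructed, with a separate estimate near time zero.

**What is new.** The theorems are Gufler's. The contribution is a simpler proof.

- Part 2 is replaced by a union bound on a deterministic grid (Lemma 1). It uses only exchangeability at fixed times and a polynomial bound on jump rates. Jump sizes play no role.
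- Parts 1 and 3 are replaced by a one-step symmetry argument (Lemma 3) and a one-line maximal inequality (Corollary 4).
- Small and positive times are handled by the same colouring argument.

Sections 3–5 contain the whole proof of Theorem A. Section 6 proves the other two central results of [8], Theorems 3.5 and 3.10.

**Credit.** Preservation of exchangeability, and its combination with exponential concentration, go back to [6]. The one-step argument in Lemma 3 is the usual one for coagulation of exchangeable partitions [2, Chapter 4]. Lemma 5 is a known property of Ξ-coalescents [12, Proposition 30]. Grouping individuals by a recent ancestor is taken from [8]. Union bounds on time grids are a standard device, and Lemma 1 is in the spirit of the dynamical stability of the strong law [1]. No result about lookdown models or coalescents is assumed below.

**Standard tools.** Besides basic facts on weak convergence, the proof of Theorem A uses the following.

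- *De Finetti's theorem.* An infinite exchangeable sequence in a Polish space is conditionally i.i.d. given its limiting empirical measure, called its directing measure.
- *Hoeffding's inequality.* The mean of $n$ i.i.d. $\{0,1\}$-valued variables differs from its expectation by more than $\varepsilon$ with probability at most $2e^{-2n\varepsilon^2}$.
- *Mecke's formula* [11, Theorem 4.1]. If $\eta$ is a Poisson process with σ-finite intensity $\Lambda$ and $f\ge0$ is measurable, then $\mathbb E\sum_{y\in\eta}f(y,\eta)=\int\mathbb E f(y,\eta+\delta_y)\,\Lambda(dy)$.

## 2. The model and the main theorem

Write $[n]=\{1,\dots,n\}$. Number the blocks of a partition $\pi$ of $\mathbb N$ in the order of their least elements, and let $\pi(i)$ be the number of the block containing $i$. The values $\pi(1),\dots,\pi(n)$ depend only on the restriction of the partition to $[n]$, and they form an initial segment of $[n]$.

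**Events.** Let $\Xi$ be a finite measure on
$$\Delta=\{p:\ p_1\ge p_2\ge\dots\ge0,\ |p|_1\le1\}.$$
For $p\in\Delta$, take i.i.d. *labels* $w(i)$, equal to $j\ge1$ with probability $p_j$ and to $0$ with probability $1-|p|_1$. Put distinct integers in the same block if they have the same nonzero label, and let $\kappa_p$ be the law of this partition. Let $K_{ij}$ be the partition whose only non-singleton block is $\{i,j\}$. The measure
$$H=\int_{\Delta\setminus\{0\}}\kappa_p\,|p|_2^{-2}\,\Xi(dp)+\Xi\{0\}\sum_{i<j}\delta_{K_{ij}}$$
is invariant under permutations of $\mathbb N$.

Let $\eta$ be a Poisson process of *events* $(t,\pi)$, $t>0$, with intensity $dt\,H(d\pi)$. Almost surely the events occur at distinct times, and each is either *binary* ($\pi=K_{ij}$) or *large* ($\pi$ has a block of positive asymptotic frequency). Let $\Theta_0$ be the set of times of large events.

Two given integers fall in the same block at rate $\theta=\Xi(\Delta)$. Call an event an *$n$-event* if two elements of $[n]$ are in the same block. The $n$-events occur at rate at most $\theta n^2$.

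A given integer falls in a non-singleton block at rate $\lambda$, where $\lambda=\infty$ if $\Xi\{0\}>0$ and $\lambda=\int|p|_1|p|_2^{-2}\,\Xi(dp)$ otherwise. One calls $\Xi$ *dust-free* if $\lambda=\infty$.

**Ancestors.** The pair $(t,i)\in\mathbb R_+\times\mathbb N$ is the individual on level $i$ at time $t$. At an event $(t,\pi)$, level $i$ descends from level $\pi(i)$. Thus, for $i\le n$ and $s\le t$, the ancestor of $(t,i)$ at time $s$ has level
$$A_s(t,i)=\pi_1\circ\dots\circ\pi_k(i),$$
where $\pi_1,\dots,\pi_k$ are the partitions of the $n$-events in $(s,t]$, in chronological order. This does not depend on $n$, since all other events act as the identity on $[n]$. For $r\le s\le t$,
$$A_r(t,i)=A_r(s,A_s(t,i)),\qquad A_s(t,i)\le i,\qquad A_s(t,\mathbb N)\text{ is an initial segment of }\mathbb N. \tag{1}$$
Let $N(s,t)\le\infty$ be the size of this initial segment.

**The lookdown space.** Let $\mu$ be a Borel probability measure on a complete separable metric space $(X,d)$. Let $x(1),x(2),\dots$ be i.i.d. with law $\mu$ and independent of $\eta$, and put $\rho_0(i,j)=d(x(i),x(j))$. The genealogical semi-metric is
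$$\rho((t,i),(u,j))=\begin{cases}t+u-2\sup\{s\le t\wedge u:A_s(t,i)=A_s(u,j)\}&\text{if }A_0(t,i)=A_0(u,j),\\ t+u+\rho_0(A_0(t,i),A_0(u,j))&\text{otherwise.}\end{cases}$$
The *lookdown space* $(Z,\rho)$ is obtained by identifying points at distance zero and completing. By definition, for $s\le t\wedge u$,
$$\rho((t,i),(u,j))\ \begin{cases}\le t+u-2s&\text{if }A_s(t,i)=A_s(u,j),\\ \ge t+u-2s&\text{otherwise.}\end{cases}\tag{2}$$

The path $t\mapsto(t,i)\in Z$ is therefore right-continuous, and 1-Lipschitz between consecutive $i$-events. Write $(t-,i)$ for its left limit. By (2),
$$(t,i)=(t-,\pi(i))\ \text{ at an event }(t,\pi),\qquad (t,i)=(t-,i)\ \text{ at all other times}. \tag{3}$$
The set $\mathbb Q_+\times\mathbb N$ is dense in $Z$. So $Z$ is separable, and the Prohorov metric $d_P$ over $Z$ is complete. Put
$$\mu_t^n=\frac1n\sum_{i=1}^n\delta_{(t,i)}.$$

**Theorem A** ([8, Theorem 3.1]). *Let $\Xi$ be dust-free. Almost surely there are probability measures $\mu_t$, $t\ge0$, on $Z$ such that:*

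*(i) $\sup_{t\le T}d_P(\mu^n_t,\mu_t)\to0$ as $n\to\infty$, for every $T<\infty$.*

*(ii) The map $t\mapsto\mu_t$ is càdlàg in the weak topology, and its set of jump times is $\Theta_0$.*

*(iii) For every $t\in\Theta_0$, the measure $\mu_t$ has an atom and $\mu_{t-}$ has none.*

## 3. A uniform law of large numbers

Let $I$ be a compact interval, and let $c_t=(c_t(i))_{i\in\mathbb N}$, $t\in I$, be random sequences of *colours*. Write
$$\nu^n_t=\frac1n\sum_{i=1}^n\delta_{c_t(i)},\qquad \|\nu-\nu'\|=\sup_B|\nu(B)-\nu'(B)|.$$
Consider two conditions.

**(E)** For each fixed $t$, the sequence $c_t$ is exchangeable.

**(J)** There is a constant $C$ such that, for each $n$, the path $t\mapsto c_t|_{[n]}$ is a right-continuous step function that jumps only at points of a Poisson process of rate at most $Cn^2$.

**Lemma 1.** *Assume (E) and (J), and fix a colour $a$. Almost surely, $S_n(t)=\nu^n_t\{a\}$ converges uniformly on $I$ as $n\to\infty$.*

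*Proof.* Cut $I$ into $n^6$ equal closed intervals, and consider the inequalities
$$|S_l(t)-S_n(t)|\le2n^{-1/3}\qquad(n\le l\le2n). \tag{4}$$
For fixed $t$ and $l\ge n$, de Finetti's theorem and Hoeffding's inequality show that $S_l(t)$ is within $n^{-1/3}$ of $\lim_kS_k(t)$, except with probability at most $2e^{-2n^{1/3}}$. So the probability that (4) fails at some grid point is at most
$$2(n^6+1)(n+1)e^{-2n^{1/3}}.$$
By (J), the probability that some grid interval contains two jumps of $c_t|_{[2n]}$ is at most
$$n^6\big(4Cn^2|I|n^{-6}\big)^2=O(n^{-2}).$$
Both bounds are summable, so almost surely neither failure occurs for large $n$.

On an interval with at most one jump, every value of $c_t|_{[2n]}$ is taken at an endpoint. Hence, for large $n$, (4) holds for *all* $t\in I$. Applying it to $n,2n,4n,\dots$ gives
$$\sup_{l\ge n}\,\sup_{t\in I}|S_l(t)-S_n(t)|\le2\sum_{k\ge0}(2^kn)^{-1/3}\le10\,n^{-1/3}.\qquad\blacksquare$$

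To treat countably many colours at once, we add a tightness condition.

**(T)** For every $\varepsilon>0$ there is a finite set $F$ of colours such that $\mathbb P(\sup_{t\in I}\nu^n_t(F^c)>\varepsilon)\le\varepsilon$ for all $n$.

**Lemma 2.** *If the colour set is countable and (E), (J), (T) hold, then almost surely*
$$\lim_{n,l\to\infty}\,\sup_{t\in I}\|\nu^n_t-\nu^l_t\|=0. \tag{5}$$

*Proof.* By Lemma 1, the limit $R(F)=\lim_n\sup_{t\in I}\nu^n_t(F^c)$ exists almost surely for every finite $F$. For the set $F$ in (T), Fatou's lemma gives $\mathbb P(R(F)>\varepsilon)\le\varepsilon$. Hence
$$\inf_FR(F)=0\quad\text{almost surely}. \tag{6}$$
Now apply Lemma 1 and (6) to the bound
$$\|\nu^n_t-\nu^l_t\|\le\sum_{a\in F}|\nu^n_t\{a\}-\nu^l_t\{a\}|+\nu^n_t(F^c)+\nu^l_t(F^c).\qquad\blacksquare$$

## 4. Colouring the lookdown model

To *colour at time $s$* means to give the individuals at time $s$ i.i.d. colours $c_s(i)$, independent of the events after $s$, and to let colours be inherited:
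$$c_t(i)=c_s(A_s(t,i)),\qquad t\ge s.$$
Condition (J) holds because $c_t|_{[n]}$ changes only at $n$-events.

**Lemma 3.** *Colour at time $s$. Let $D$ be a measurable, permutation-invariant set of colour vectors of length $n$, and let $\tau=\inf\{t\ge s:c_t|_{[n]}\in D\}$. Then $c_{t\wedge\tau}|_{[n]}$ is exchangeable for each $t\ge s$. In particular, taking $D=\emptyset$, condition (E) holds.*

*Proof.* Let $c$ be an exchangeable vector of length $n$, and let $\pi$ be an independent exchangeable partition of $[n]$. Given $\pi$, the vector $c\circ\pi$ assigns distinct coordinates of $c$ to the blocks of $\pi$, and its law does not depend on which coordinates are used. So for a permutation $\sigma$, the vector $c\circ\pi\circ\sigma$ has the law of $c\circ\pi'$, where $\pi'=\{\sigma^{-1}B:B\in\pi\}$. Since $\pi'$ has the law of $\pi$, the vector $c\circ\pi$ is exchangeable.

Conditioning on $c\in D$ or on $c\notin D$ preserves exchangeability. Hence so does the step "replace $c$ by $c\circ\pi$ unless $c\in D$". The vector $c_{t\wedge\tau}|_{[n]}$ arises from $c_s|_{[n]}$ by one such step for each $n$-event in $(s,t]$. Given the number of these events, their partitions restricted to $[n]$ are i.i.d., exchangeable and independent of $c_s$. ∎

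**Corollary 4.** *Colour at time $s$ from a countable set. Then (5) holds almost surely on every interval $[s,T]$.*

*Proof.* Only (T) remains to be checked. Choose a finite $F$ with $\mathbb P(c_s(1)\notin F)\le\varepsilon^2$, and let $\tau$ be the first time at which $\nu^n_t(F^c)>\varepsilon$. By Lemma 3, and because level 1 never changes colour,
$$\varepsilon\,\mathbb P(\tau\le T)\le\mathbb E\,\nu^n_{T\wedge\tau}(F^c)=\mathbb P(c_{T\wedge\tau}(1)\notin F)=\mathbb P(c_s(1)\notin F)\le\varepsilon^2.\qquad\blacksquare$$

If the colours given at time $r$ are uniform on $[0,1]$, then almost surely two individuals have the same colour exactly when they have the same ancestral level at time $r$. The next lemma is the only place where dust-freeness is used.

**Lemma 5.** *Let $\Xi$ be dust-free, colour uniformly at time $r$, and let $s>r$. The directing measure $\alpha$ of $c_s$ is almost surely purely atomic.*

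*Proof.* Since $\lambda=\infty$, almost surely some event at a time $u\in(r,s]$ puts $1$ in a block with some $j>1$. Then $c_u(j)=c_r(1)$. If $c_s$ takes infinitely many values, the initial segment $A_u(s,\mathbb N)$ is infinite and so contains $j$. In that case the colour $c_s(1)$ is repeated in $c_s$.

On the other hand, given an $\alpha$ that is not purely atomic, an i.i.d. sequence with law $\alpha$ takes infinitely many values, and with positive probability its first value is never repeated. So the set of such $\alpha$ has probability zero. ∎

## 5. Proof of Theorem A

**Convergence.** Suppose that, at time $t$, individuals of equal colour are at distance at most $\delta$. Then
$$d_P(\mu^n_t,\mu^l_t)\le\delta+\|\nu^n_t-\nu^l_t\|. \tag{7}$$
Indeed, let $B\subset Z$ be closed, let $B^\delta$ be its closed $\delta$-neighbourhood, and let $G$ be the set of colours of the individuals $(t,i)\in B$. Then $\mu^n_t(B)\le\nu^n_t(G)$ and $\nu^l_t(G)\le\mu^l_t(B^\delta)$, and likewise with $n$ and $l$ exchanged.

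Fix $h>0$. We choose a colouring for each interval $I_k=[kh,(k+1)h]$.

- For $k=0$, split $X$ into countably many Borel cells of diameter at most $h$, and colour $(0,i)$ by the cell of $x(i)$. On $I_0$, contemporaries of equal colour are within distance $3h$. Corollary 4 gives (5).
- For $k\ge1$, colour uniformly at time $(k-1)h$. On $I_k$, contemporaries of equal colour are within distance $4h$, by (2). Condition on the directing measure of $c_{kh}$, which is independent of the events after $kh$. By Lemma 5, $c_{kh}$ is then a colouring at time $kh$ from a countable set. Corollary 4 again gives (5).

By (7), almost surely
$$\limsup_{n,l\to\infty}\ \sup_{t\le T}d_P(\mu^n_t,\mu^l_t)\le4h\qquad\text{for all }T.$$
Let $h\downarrow0$ along a sequence. Since $d_P$ is complete, (i) follows.

**Regularity.** Each path $t\mapsto\mu^n_t$ is càdlàg. By uniform convergence, $t\mapsto\mu_t$ is càdlàg and $\mu^n_{t-}\to\mu_{t-}$ for all $t>0$.

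If $t\notin\Theta_0$, there is at most a binary event at $t$. Then (3) gives $\|\mu^n_t-\mu^n_{t-}\|\le1/n$, so $\mu_t=\mu_{t-}$. Assertion (iii) implies that every $t\in\Theta_0$ is a jump time, so only (iii) remains.

**Atoms.** At a large event $(t,\pi)$, the individuals in a block of frequency $a>0$ form a single point of $Z$, by (3). By the portmanteau theorem, this point has $\mu_t$-mass at least $a$.

For the left limit, put
$$Q_n(t,h)=\frac1{n^2}\#\{(i,j)\in[n]^2:\rho((t-,i),(t-,j))<2h\},\qquad W(t)=\lim_{h\downarrow0}\,\liminf_{n\to\infty}Q_n(t,h).$$
If $\mu_{t-}$ has an atom of mass $a$, the portmanteau theorem for the open $h$-ball around it gives $W(t)\ge a^2$.

Fix $0<h<t$. Almost surely there is no event at $t$, so by (2) each pair counted by $Q_n(t,h)$ has the same ancestral level at time $t-h$. By Lemma 3 with uniform colours, the probability of sharing this ancestor is the same for all pairs $i\ne j$. For the pair $1,2$ it is at most $\theta h$. Thus
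$$\mathbb EQ_n(t,h)\le1/n+\theta h,$$
and Fatou's lemma gives $\mathbb EW(t)=0$.

Finally, $W(t)$ is a measurable function of $t$, $\rho_0$ and the events strictly before $t$. Mecke's formula therefore gives
$$\mathbb E\sum_{(t,\pi)\in\eta}W(t)=\iint\mathbb EW(t)\,dt\,H(d\pi)=0.$$
So almost surely $\mu_{t-}$ is non-atomic at every event time. This proves Theorem A. ∎

## 6. The two companion theorems

### 6.1 Coming down from infinity

Assume that almost surely $N(s,t)<\infty$ for all $s<t$. Then $c_s$ in Lemma 5 takes finitely many values, so the conclusions of that lemma and of Theorem A hold.

Let $X_t$ be the closure of $\{t\}\times\mathbb N$ in $Z$. Let $\Theta^{\rm ext}$ be the set of finite values of the extinction times $\inf\{t\ge s:N(s,t)<i\}$, for $s\ge0$ and $i\in\mathbb N$.

**Theorem B** ([8, Theorem 3.5]). *Under this assumption, and if $X$ is compact, almost surely:*

*(i) For every $t\ge0$, the set $X_t$ is compact and is the support of $\mu_t$.*

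*(ii) The map $t\mapsto X_t$ is càdlàg in the Hausdorff metric $d_H$, with set of jump times $\Theta^{\rm ext}$. At these times, $X_t$ and $X_{t-}$ are not isometric.*

We use two standard facts [5]. The nonempty compact subsets of a complete metric space are complete under $d_H$. A compact metric space is not isometric to a proper subset of itself.

*Proof of (i).* By (2),
$$d_H\big(X_t,\{s\}\times[N(s,t)]\big)\le t-s\qquad(s<t). \tag{8}$$
So $X_t$ is compact for $t>0$, while $X_0$ is isometric to a closed subset of $X$. By portmanteau, $\mu_t(X_t)=1$. It remains to show that every $(t,i)$ lies in the support of $\mu_t$. For $t=0$ this follows from the law of large numbers, since almost surely every $x(i)$ lies in the support of $\mu$.

For $t>0$, colour red or blue by fair coins at a rational time $s$. By Lemmas 1 and 3, the asymptotic frequency of red exists at all later times. We claim that almost surely it is positive whenever red is present.

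Fix $k$, $T$ and $\delta>0$. For $n\ge k$, let $\tau_n$ be the first time at which $\nu^n_t\{\text{red}\}<\delta$. By Lemma 3,
$$\mathbb P\big(\tau_n\le T,\ \text{red occurs in }c_{\tau_n}|_{[k]}\big)\le k\delta.$$
Suppose that at some $t\le T$ red has frequency zero but occurs among the first $k$ levels. Then $\tau_n\le t$ for all large $n$, and red occurs in $c_{\tau_n}|_{[k]}$ by (1). By Fatou's lemma, this has probability at most $k\delta$. Letting $\delta\downarrow0$ proves the claim.

By Fubini's theorem, for almost every $\eta$ the claim holds for almost every colouring. Fix such an $\eta$, and any $t>s$ and $i$. With probability $2^{-N(s,t)}>0$, the ancestor of $(t,i)$ is the only red one among the $N(s,t)$ ancestors at time $s$. Its descendants therefore have positive frequency at time $t$. By (2) and portmanteau, the closed ball of radius $2(t-s)$ around $(t,i)$ has positive $\mu_t$-mass. Let $s\uparrow t$ through the rationals.

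*Proof of (ii).* For $u\ge t$, every point of $X_u$ is within $u-t$ of $X_t$. Conversely, for each $\varepsilon>0$ some $\{t\}\times[n]$ is an $\varepsilon$-net of $X_t$, and $(u,i)\to(t,i)$ as $u\downarrow t$. This proves right-continuity.

Fix $s<t$. The non-increasing integer function $N(s,\cdot)$ is constant just to the left of $t$. Since $s$ can be taken arbitrarily close to $t$, (8) shows that $X_u$ is Cauchy as $u\uparrow t$. Its compact limit satisfies
$$d_H\big(X_{t-},\{s\}\times[N(s,t-)]\big)\le t-s. \tag{9}$$
As $N(s,t)\le N(s,t-)$, letting $s\uparrow t$ in (8) and (9) gives $X_t\subset X_{t-}$.

Every individual keeps its level for a positive time. So the times at which $(s,i)$ has descendants form an interval that is open on the right. Consequently, $t\in\Theta^{\rm ext}$ if and only if $N(s,t)<N(s,t-)$ for some $s<t$.

If there is no such $s$, then (8) and (9) give $X_t=X_{t-}$. Otherwise, choose $i$ with $N(s,t)<i\le N(s,t-)$. Each $X_u$ with $s<u<t$ contains a descendant of $(s,i)$, which by (2) is at distance at least $t-s$ from $X_t$. Hence $X_t\subsetneq X_{t-}$, and the two sets are not isometric. ∎

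### 6.2 The case with dust

Now let $\lambda<\infty$, so that all events are large. Let $m$ be a probability measure on $X\times\mathbb R_+$, and let $(x(i),v(i))$ be i.i.d. with law $m$ and independent of $\eta$. Define $\rho$ as before, starting from
$$\rho_0(i,j)=v(i)+d(x(i),x(j))+v(j)\qquad(i\ne j).$$
Adjoin points $o_j$, $j\in\mathbb N$, with
$$\rho(o_i,o_j)=d(x(i),x(j)),\qquad\rho((t,i),o_j)=t+v(a)+d(x(a),x(j)),\quad a=A_0(t,i).$$
Identification and completion give the extended lookdown space $\hat Z$. Give $\hat Z\times\mathbb R_+$ the maximum metric.

Say that an event $(s,\pi)$ with $s\le t$ *involves* $(t,i)$ if $A_s(t,i)$ lies in a non-singleton block of $\pi$. Only finitely many events do so, since $A_s(t,i)\le i$ and $\lambda<\infty$. The parent of $(t,i)$ and the distance to it are recorded by
$$y_t(i)=\begin{cases}\big((s,A_s(t,i)),\,t-s\big)&\text{if the last event involving }(t,i)\text{ is at time }s,\\ \big(o_a,\,t+v(a)\big),\quad a=A_0(t,i),&\text{if no event involves }(t,i).\end{cases}$$
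Put $m^n_t=\frac1n\sum_{i\le n}\delta_{y_t(i)}$.

**Theorem C** ([8, Theorem 3.10]). *Almost surely there are probability measures $m_t$, $t\ge0$, on $\hat Z\times\mathbb R_+$ such that:*

*(i) $\sup_{t\le T}d_P(m^n_t,m_t)\to0$ for every $T<\infty$.*

*(ii) The map $t\mapsto m_t$ is càdlàg in the weak topology, with set of jump times $\Theta_0$.*

*(iii) $m_{t-}(\hat Z\times\{0\})=0$ for all $t>0$, and $m_t(\hat Z\times\{0\})>0$ for all $t\in\Theta_0$.*

*(iv) If $m$ is purely atomic, so are $m_t$ and $m_{t-}$ for all $t>0$.*

*Proof.* Generate $\eta$ in two stages. First take the points $(t_k,p^k)$, $k\ge1$, of a Poisson process with intensity $dt\,|p|_2^{-2}\,\Xi(dp)$, enumerated measurably. Then draw the labels $w_k(i)$ of the $k$-th partition from $p^k$, all independently. Almost surely, $i$ lies in a non-singleton block exactly when $w_k(i)\ne0$.

Split $X\times\mathbb R_+$ into Borel cells $C_1,C_2,\dots$ of diameter at most $h$. If the last event involving $(t,i)$ is the $k$-th, give $(t,i)$ the colour $(k,w_k(A_{t_k}(t,i)))$. If there is no such event, give it the colour $(0,j)$, where $C_j$ contains $(x(a),v(a))$ for $a=A_0(t,i)$. At any time, individuals of equal colour have $y$-values within distance $h$. We check the hypotheses of Lemma 2 on $[0,T]$.

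*Condition (J).* The first $n$ colours change only at events with $w_k|_{[n]}\not\equiv0$. These occur at rate at most $n\lambda$. At such an event, the levels $i\le n$ with $w_k(i)\ne0$ receive the new colours $(k,w_k(i))$. The other levels in $[n]$ copy *distinct* coordinates of the old vector of length $n$.

*Condition (E).* Condition on all $(t_k,p^k)$ and on the finite set of $k$ with $t_k\le t$ and $w_k|_{[n]}\not\equiv0$. The vectors $w_k|_{[n]}$ remain independent and exchangeable. As in Lemma 3, if the old colour vector is exchangeable, the law of the new one does not depend on which distinct coordinates are copied. Permuting the new vector is thus equivalent in law to permuting $w_k|_{[n]}$. So each step preserves exchangeability.

*Condition (T).* Once a colour has been created, its count among the first $n$ levels never increases. Therefore
$$\mathbb E\sup_{t\le T}\nu^n_t\{(0,j)\}=m(C_j),\qquad\mathbb E\sup_{t\le T}\nu^n_t\{(k,j)\}=\mathbb E[p^k_j;\,t_k\le T]\quad(k\ge1).$$
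These numbers do not depend on $n$, and they sum to $1+T\lambda<\infty$. Markov's inequality gives (T).

Now (5), the analogue of (7), and $h\downarrow0$ prove (i). Each path $t\mapsto y_t(i)$ is càdlàg, and continuous outside $\Theta_0$. By (i), the same holds for $m_t$, and $m^n_{t-}\to m_{t-}$. So (ii) will follow from (iii).

For (iii), portmanteau gives $m_{t_k}(\hat Z\times\{0\})\ge|p^k|_1>0$. Next, let $0<t\le T$ and let $F$ be a finite set of colours. Choose $\delta\in(0,t)$ such that no colour in $F$ is created during $(t-\delta,t)$. If level $i$ has a colour in $F$ just before $t$, then the second coordinate of $y_{t-}(i)$ is at least $\delta$. Since $\hat Z\times[0,\delta)$ is open,
$$m_{t-}(\hat Z\times\{0\})\le\liminf_n m^n_{t-}(\hat Z\times[0,\delta))\le R(F).$$
By (6), the left side vanishes for all $t\in(0,T]$ simultaneously.

For (iv), take the atoms of $m$ as cells, discarding the remaining null set. Individuals of equal colour then have equal $y$-values, and the same is true of the left limits. By (5), both $m^n_t$ and $m^n_{t-}$ are Cauchy in total variation. A total variation limit of finitely supported measures is purely atomic. ∎
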